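\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,array,parskip}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Fpbar}{\bar{\mathbb{F}}_p}
\newcommand{\Qab}{\mathbb{Q}^{\rm ab}}
\newcommand{\e}{\epsilon}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Galois action for Fermat curves of arbitrary degree]{The Galois action on the relative homology of Fermat curves of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

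\begin{document}

\begin{abstract}
We give a closed formula for the Galois action on the relative homology of the Fermat curve of any degree $n$, with coefficients modulo any integer. This extends a formula of Davis, Pries, Stojanoska and Wickelgren for odd primes $n$ satisfying Vandiver's conjecture. The ingredients are Kummer characters of cyclotomic units and one tame factor, which is a Jacobi sum. With coefficients in $\Z/n$, we prove that the Kummer characters alone determine the action exactly when $n$ is a prime power or divides $14$, $20$, $30$ or $72$. We also find the field cut out by this action. It is the splitting field of $1-(1-x^n)^n$ exactly when $n$ is prime or is one of $6$, $10$, $14$, $30$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the homology of the Fermat curve of arbitrary degree, as a Galois module.
Let $\zeta_n=e^{2\pi i/n}$ and $K=\Q(\zeta_n)$. Let $U_n$ be the affine curve
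\[x^n+y^n=1,\]
and let $Y_n\subset U_n$ be the locus $xy=0$. Write $\e_0$ and $\e_1$ for the automorphisms which multiply $x$ and $y$, respectively, by $\zeta_n$.

For a prime $p$, Anderson \cite[Theorem 6]{And87} showed that $H_1(U_n,Y_n;\Z_p)$ is free of rank one over
\[\Lambda_n=\Z_p[\e_0,\e_1]/\langle \e_0^n-1,\e_1^n-1\rangle .\]
A generator is the real path $\beta$ from $(0,1)$ to $(1,0)$. So the action of $\sigma\in G_\Q$ is encoded in the unit $B_\sigma\in\Lambda_n$ with $\sigma\beta=B_\sigma\beta$.
Let $F_n$ be the field cut out by the action on $H_1(U_n,Y_n;\Z/n)$, and let $L_n$ be the splitting field of $1-(1-x^n)^n$. Anderson computed the logarithmic derivative of $B_\sigma$ modulo $n$. He deduced that $L_n\subseteq F_n$, with equality for prime $n$ \cite[Theorems 0 and 10, Section 10.5]{And87}.

Davis, Pries, Stojanoska and Wickelgren \cite[Theorem 1.1]{DPSW18} turned this into a closed formula for $B_\sigma$ modulo $p$, when $\sigma\in G_K$ and $n=p$ is an odd prime satisfying Vandiver's conjecture. For composite $n$, they observed in \cite{DPSW16} that the logarithmic derivative no longer determines $B_\sigma$, so that some other input is needed. The later work \cite{DPW} also relies on the formula for prime degree.

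Here we treat all degrees and all coefficients, with no hypothesis on $p$. It suffices to work with coefficients $\Z/p^m$. Write $n=dp^k$ with $p\nmid d$; we allow $p=2$ and $k=0$. The formula has three ingredients.

The first is Kummer theory. For a root of unity $\xi\ne1$, define $c_\sigma(\xi)\in\hat\Z$ by
\[\sigma\big((1-\sigma^{-1}\xi)^{1/M}\big)=\zeta_M^{c_\sigma(\xi)}(1-\xi)^{1/M}\quad\text{for all }M\ge1,\]
using principal branches. Let $c_{N,a}$ be the image of $c_\sigma(\zeta_N^{-a})$ in $\Z_p$.

The second is a universal series. Factor $\e_i=\delta_iz_i$, where $\delta_i^d=1$ and $z_i=1+y_i$. Then $\Lambda_n$ is the quotient of $\Lambda_d[[y_0,y_1]]$ by the relations $z_i^{p^k}=1$. For a single variable $\e=\delta z$, put
\begin{equation}\label{Elambda}
\lambda(\e)=\sum_{j\ge0}\delta^{p^j}\,\frac{z^{p^j}-1-p^j\log z}{p^j}-\sum_{j\ge1}p^j\big(\delta^{p^{-j}}-1\big).
\end{equation}
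This converges coefficientwise as a power series in $z-1$. For any $f$, write $\partial f=f(\e_0)+f(\e_1)-f(\e_0\e_1)$.

The third is the \emph{tame factor} $J_\sigma\in\Lambda_d^\times$, the Teichm\"uller lift of the image of $B_\sigma$ in the semisimple ring $\Lambda_d/p$. It equals $1$ when $d=1$. For $\sigma\in G_{\Q(\zeta_d)}$, and in particular for $\sigma\in G_K$, it is the Teichm\"uller lift of the Jacobi sum \eqref{Ejacobi} of order $d$. We do not evaluate it for other $\sigma$.

\begin{theorem}\label{Tintro1} (see Theorem \ref{Tformula})
Let $n=dp^k$, $m\ge1$ and $\sigma\in G_\Q$. Let $N=dp^e$ with $e\ge\max(1,m+k-1)$, and put
\begin{equation}\label{Eg}
g(\e)=\sum_{0<a<d}c_{d,a}(\delta^a-1)\log z+\sum_{\substack{0<a<N\\ p\nmid a}}\frac{c_{N,a}}{a}\,\lambda(\e^a).
\end{equation}
Then $\exp(\partial g)$ has integral coefficients, and the action of $\sigma$ on $H_1(U_n,Y_n;\Z/p^m)$ is given by
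\[B_\sigma=J_\sigma\exp\big(g(\e_0)+g(\e_1)-g(\e_0\e_1)\big).\]
When $p=2$, the exponential of the constant term is the branch \eqref{Ebranch}.
\end{theorem}

For $n=p$ and $m=1$, the theorem reduces to a single truncated exponential $E_0(f)=\sum_{i<p}f^i/i!$, namely
\[B_\sigma=E_0\Big(-\sum_{a=1}^{p-1}\frac{c_{p,a}}{a}(\e_0^a-1)(\e_1^a-1)\Big);\]
see Corollary \ref{Cprime}. The Artin--Schreier root and the error term of \cite{DPSW18} are not needed.

In Section \ref{Sfield}, we determine the kernel of the action. Let $T_{p,d}$ be the field cut out by $H_1(U_d,Y_d;\Z/p)$. It is the class field of $\Q(\zeta_d)$ defined by the Jacobi sums of order $d$ modulo $p$.

\begin{theorem}\label{Tintro2} (see Theorem \ref{Tfield})
For $n\ge3$, the field $F_n$ is generated over $L_n$ by the fields $T_{p,n/p^k}$ and by the $p^{k+j}$th roots of the cyclotomic numbers $u_{p,j,i}$ of \eqref{Eunits}, where $p^k\,\|\,n$ and $1\le j<k$.
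\end{theorem}

One would like to remove the tame factor and have a formula in Kummer characters only, as for prime degree. In Section \ref{Sradical}, we show that this is usually impossible, and we find all the exceptions. Let $\Omega$ be the field generated by all roots of all the numbers $1-\xi$, where $\xi\neq1$ is a root of unity. The action modulo $n$ is a function of the cyclotomic character and the $c_\sigma(\xi)$ if and only if $F_n\subset\Omega$.

\begin{theorem}\label{Tintro3} (see Theorems \ref{Tradical} and \ref{Tequal})
Let $n\ge3$.
\begin{enumerate}
\item $F_n\subset\Omega$ if and only if $n$ is a prime power or divides $14$, $20$, $30$ or $72$.
\item $F_n=L_n$ if and only if $n$ is prime or $n\in\{6,10,14,30\}$.
\end{enumerate}
\end{theorem}

Here is how these results relate to other work. The identities in Section \ref{Sreview} belong to Anderson's theory of the gamma function \cite{And87,And89}. In the tower of $p$-power degrees, $B_\sigma$ is essentially Ihara's power series \cite{Iha86}, whose logarithm was computed by Anderson \cite{And89}, Coleman \cite{Col89}, and Ihara, Kaneko and Yukinari \cite{IKY}. The case $d=1$ of Theorem \ref{Tintro1} is an integral form of their result at finite level, and Section \ref{Slog} follows their approach. Dropping Vandiver's conjecture is not itself a difficulty, since in \cite{DPSW18} it serves only to identify $\Gal(L_p/K)$. Congruences between Gauss or Jacobi sums and cyclotomic units appear in \cite{Miki}, and for some composite orders in \cite{Uehara,Arul}. Greenberg \cite[Theorem 4]{Gre} found the $p$-torsion field of the Fermat quotients of degree $p$. The contributions of this paper are the closed formula for general $n$, with its bound on the level $N$, and Theorems \ref{Tintro2} and \ref{Tintro3}.

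\section{Review of Anderson's identities}\label{Sreview}

In this section we collect the functional equations of $B_\sigma$. We prove most of them, because the normalizations matter later. Throughout, $p$ is a prime and $p\nmid d$. We fix embeddings of $\bar\Q$ into $\mathbb C$ and $\bar\Q_p$, and $\chi=\chi(\sigma)\in\hat\Z^\times$ is the cyclotomic character. The subscript $\sigma$ is often omitted.

\subsection{The tower of Fermat curves}

The map $U_{rN}\to U_N$ given by $(x,y)\mapsto(x^r,y^r)$ respects $\beta$, $\e_0$ and $\e_1$. Thus $B=B_\sigma$ is a unit of
\[\Lambda=\varprojlim_j\Lambda_{dp^j}=R[[y_0,y_1]],\qquad R=\Lambda_d=\Z_p[\delta_0,\delta_1]/\langle\delta_i^d-1\rangle.\]
It satisfies $B_{\sigma\tau}=B_\sigma\cdot\sigma(B_\tau)$, where $\sigma(\e_i)=\e_i^{\chi}$. An identity in $\Lambda$ can be checked in the rings $\Lambda_N/N$ for $N=dp^j$. Elements of $\Lambda$ can be evaluated at roots of unity of order dividing such an $N$. We write $f_0\in R$ for the constant term of $f$.

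Let $\Phi$ be the endomorphism $\e_i\mapsto\e_i^p$, and let $D_i=z_i\,\partial/\partial z_i$. Then $D_i\e_i=\e_i$ and $D_i\Phi=p\Phi D_i$. The same notation applies in one variable.

For an integer $r\geq1$, define $\kappa(r)\in\hat\Z$ by $\sigma(r^{1/M})=\zeta_M^{\kappa(r)}r^{1/M}$. The principal logarithm satisfies $\sum_{\eta^r=\xi}\log(1-\eta)=\log(1-\xi)$ for $\xi\ne1$, and $\sum_{\eta^r=1\ne\eta}\log(1-\eta)=\log r$. Hence
\begin{equation}\label{Edist}
\sum_{\eta^r=\xi}c_\sigma(\eta)=c_\sigma(\xi),\qquad \sum_{\eta^r=1\ne\eta}c_\sigma(\eta)=\kappa(r).
\end{equation}
It follows that the elements $\sum_{0<a<N}c_{N,a}(\e^a-1)$ of $\Z_p[\e]/\langle\e^N-1\rangle$ are compatible as $N=dp^j$ varies. Let $\Psi=\Psi_\sigma$ be their limit. Since $c_{N,pa}=c_{N/p,a}$, for $p\mid N$ we have
\begin{equation}\label{EPsi}
(1-\Phi)\Psi+\kappa(p)\equiv\sum_{0<a<N,\ p\nmid a}c_{N,a}\e^a \pmod{\e^N-1}.
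\end{equation}

\subsection{Functional equations}

\begin{proposition}\label{Pand}
Let $\sigma\in G_\Q$.
\begin{enumerate}
\item $B$ is symmetric, $B(\e,1)=1$, and
\[B(\e_0,\e_1)B(\e_0\e_1,\e_2)=B(\e_0,\e_1\e_2)B(\e_1,\e_2).\]
\item $D_iB/B=\Psi(\e_i)-\Psi(\e_0\e_1)$ for $i=0,1$.
\item $(1-\e^\chi)B(\e^{-1},\e)=\chi\,\e^{(\chi-1)/2}(1-\e)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in $\Lambda_N/N$ and write $\zeta=\zeta_N$.

(1) The symmetry and the cocycle relation are \cite[Theorem 7]{And87}; see also \cite[Section 2]{DPSW16}. The equality $B(\e,1)=1$ holds because $\sigma$ fixes the endpoints of $\beta$.

(2) By (1), we can write $B-1=\sum_{0<i,j<N}h_{ij}(\e_0^i-1)(\e_1^j-1)$. Fix $j$ and put $\xi=\zeta^{-j}$. The function $1-\xi y$ has divisor $N\cdot(0,\zeta^j)$ on $U_N$. So $w^N=1-\xi y$ defines, after normalization, a $\mu_N$-torsor over $U_N$. We compute its monodromy along $\sigma\beta-\beta$ in two ways.

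On the analogous torsor for $\sigma^{-1}\xi$, the path $\beta$ carries $w=(1-\sigma^{-1}\xi)^{1/N}$ to $w=1$. Applying $\sigma$, we see that $\sigma\beta$ carries $\zeta^{c_\sigma(\xi)}(1-\xi)^{1/N}$ to $1$. So the monodromy is $\zeta^{-c_\sigma(\xi)}$.

The class $(\e_0^i-1)(\e_1^{j'}-1)\beta$ is the loop through $(0,1)$, $(1,0)$, $(0,\zeta^{j'})$, $(\zeta^i,0)$, in this order. On it, $1-\xi y$ has positive real part except at $(0,\zeta^j)$. Thus its monodromy is trivial if $j'\ne j$. If $j'=j$, the loop enters $(0,\zeta^j)$ with $x>0$ and leaves with $\zeta^{-i}x>0$. Since $w/x$ is regular and nonzero above this point, the monodromy is $\zeta^i$.

Therefore $\sum_i ih_{ij}=-c_{N,j}$, that is, $(D_0B)(1,\e)=-\Psi(\e)$. Now apply $D_0$ to the cocycle relation and set $\e_0=1$. This gives (2) for $i=0$, and the case $i=1$ follows by symmetry.

(3) Let $\Sigma=\sum_{j=0}^{N-1}(\e_0\e_1)^j$. Contract a large circle in the $x$-line onto the segments $[0,\zeta^j]$. This shows that $(1-\e_1)\Sigma\beta$ is a loop around the point at infinity where $y/x=\zeta_{2N}$; see \cite[Section 3]{DPW}. Both $\sigma$ and $\e_1^{(\chi-1)/2}$ move this point to the one where $y/x=\zeta_{2N}^\chi$. Hence $(1-\e_1^\chi)\Sigma B=\chi\e_1^{(\chi-1)/2}(1-\e_1)\Sigma$. The annihilator of $\Sigma$ is $\langle\e_0\e_1-1\rangle$, which gives (3).
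\end{proof}

A symmetric $2$-cocycle with values in a divisible group is a coboundary. So for each $N$ there is a function $\Gamma:\mu_N\to\bar\Q_p^\times$ with $\Gamma(1)=1$ and
\begin{equation}\label{EGamma}
B(\xi_0,\xi_1)=\Gamma(\xi_0)\Gamma(\xi_1)/\Gamma(\xi_0\xi_1).
\end{equation}

\subsection{Frobenius elements}\label{Sfrob}

Let $\ell\equiv1\bmod N$ be a prime not dividing $2p$. Let $\sigma$ be an arithmetic Frobenius element at a place $\mathfrak l$ above $\ell$. For $u\in\F_\ell^\times$, define $\ind(u)\in\Z/N$ by $u^{(\ell-1)/N}\equiv\zeta_N^{\ind(u)}\bmod\mathfrak l$. Then in $\Lambda_N$,
\begin{equation}\label{Ejacobi}
B_\sigma=-\sum_{u\ne0,1}\e_0^{\ind(u)}\e_1^{\ind(1-u)}+\frac{\ell-1}{N}\,\e_1^{(\ell-1)/2}\sum_{j=0}^{N-1}(\e_0\e_1)^j .
\end{equation}
At a point where $\xi_0$, $\xi_1$ and $\xi_0\xi_1$ differ from $1$, this is the classical formula for the Frobenius eigenvalues of the Fermat curve \cite{Weil,Katz}. At the other points it follows from Proposition \ref{Pand}(1) and (3).

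Equivalently, \eqref{EGamma} holds with $\Gamma$ equal to the Gauss sum $G(\xi)=-\sum_{u\ne0}\xi^{\ind(u)}\zeta_\ell^u$. We use the standard relations
\begin{equation}\label{Egauss}
\begin{gathered}
G(\xi)G(\xi^{-1})=\xi^{\ind(-1)}\ell\quad(\xi\ne1),\qquad G(\xi)^p\equiv\xi^{-p\ind(p)}G(\xi^p)\bmod p,\\
\prod_{\eta^r=1}G(\xi\eta)=\xi^{-r\ind(r)}G(\xi^r)\prod_{\eta^r=1}G(\eta)\quad(r\mid N).
\end{gathered}
\end{equation}
The last one is the Hasse--Davenport product formula \cite[Theorem 11.3.5]{BEW}.

Now take $N=d$. For $a,b\in\Z/d$, let $\rho_{a,b}:G_{\Q(\zeta_d)}\to\Fpbar^\times$ be the character sending $\sigma$ to the reduction of $B_\sigma(\zeta_d^{-a},\zeta_d^{-b})$. These characters cut out $T_{p,d}$. Suppose $a$, $b$ and $a+b$ are nonzero, and for $t\in(\Z/d)^\times$ put
\begin{equation}\label{ETheta}
\Theta(t)=\{ta/d\}+\{tb/d\}-\{t(a+b)/d\}\in\{0,1\},
\end{equation}
where $\{x\}$ is the fractional part of $x$. Let $\sigma_t$ raise roots of unity to the power $t$. By Stickelberger's theorem and Weil's theorem \cite{Weil}, if $\alpha\in\Z[\zeta_d]$ is prime to $p$ and $\alpha\equiv1\bmod d^2$, then the value of $\rho_{a,b}$ on the Artin symbol of $(\alpha)$ is the reduction of
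\begin{equation}\label{Eweil}
\prod_{t\in(\Z/d)^\times}\sigma_t^{-1}(\alpha)^{\Theta(t)}.
\end{equation}
Together with Proposition \ref{Pand}(3), this shows that $J_\sigma$, for $\sigma\in G_{\Q(\zeta_d)}$, depends only on the narrow ray class of $\sigma$ modulo $pd^2$. It is computed by \eqref{Ejacobi} at any prime of degree one in that class.

\subsection{The multiplication formula}

We need one case of Anderson's Gauss multiplication formula. In $\Z_p[\delta]=\Z_p[\e]/\langle\e^d-1\rangle$, define
\[P(\delta)=\prod_{j=1}^{p-1}B(\delta,\delta^j),\qquad Q(\delta)=\prod_{\eta^p=1}B(\delta,\eta).\]
Note that $Q\equiv1\bmod p$, because $B(\delta,\eta)\equiv1\bmod(1-\eta)$.

\begin{proposition}\label{Pmult}
For every $\sigma\in G_\Q$, the unit $P/Q$ has finite order prime to $p$.
\end{proposition}

\begin{proof}
Let $p=2$. The curve $u^d+v^2=1$ is a quotient of $U_{2d}$. Its homology relative to $uv=0$ is free over $\Lambda/\langle\e_0^d-1,\e_1^2-1\rangle$ on the image $\beta'$ of $\beta$. Map $U_d$ to this curve by $f(x,y)=(4^{1/d}xy,\,y^d-x^d)$. Then $f_*\beta=(1-\e_1)\beta'$ and $f\circ\e_i=\e_0\circ f$ for $i=0,1$. The conjugate of $f$ by $\sigma$ is $\e_0^{2\kappa(2)}\circ f$. Computing $\sigma(f_*\beta)$ in two ways gives $B(\delta,-1)=\delta^{2\kappa(2)}B(\delta,\delta)$, as required.

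Let $p$ be odd, and let $\theta_\sigma$ be the component of $P/Q$ in the torsion-free group $1+p\Z_p[\delta]$. By \eqref{EGamma} with $N=pd$, for $\xi\in\mu_d$ we have
\begin{equation}\label{EPQ}
\frac{P(\xi)}{Q(\xi)}=\frac{1}{\Gamma(\xi^p)}\prod_{\eta^p=1}\frac{\Gamma(\xi\eta)}{\Gamma(\eta)}.
\end{equation}
By \eqref{Egauss} and the Chebotarev density theorem, the continuous cocycle $\sigma\mapsto\theta_\sigma$ is trivial on $G_{\Q(\zeta_{pd})}$. So it factors through an abelian group. It is also trivial on complex conjugation $\iota$, since $\beta$ is real. Hence $\theta_\sigma=\theta_{\sigma\iota}=\theta_{\iota\sigma}=\iota(\theta_\sigma)$, that is, $\theta_\sigma(\xi)=\theta_\sigma(\xi^{-1})$.

By Proposition \ref{Pand}(3), for $x\ne1$ the number $\Gamma(x)\Gamma(x^{-1})$ equals $\chi\cdot(1-x)/(1-x^\chi)$ up to a root of unity. For $\xi\ne1$, substitute this into the product of \eqref{EPQ} at $\xi$ and at $\xi^{-1}$, and use $\prod_\eta(1-x\eta)=1-x^p$. Everything cancels except a root of unity. Thus $\theta_\sigma(\xi)^2$ is a root of unity. Also $\theta_\sigma(1)=1$, and so $\theta_\sigma=1$.
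\end{proof}

\section{A closed formula in every degree}\label{Sformula}

In this section, we compute an integral logarithm of $B_\sigma$ from $\Psi_\sigma$, and then invert it.

\subsection{Logarithm and exponential maps}

Let $\W$ be the ring of Witt vectors of $\Fpbar$. Put $\bar\Lambda=(R\otimes\W)[[y_0,y_1]]$ and $\bar\Lambda_n=\Lambda_n\otimes\W$, where $n=dp^k$. In both rings let $I=\langle y_0,y_1\rangle$. In $\bar\Lambda_n$ we have $p^kI\subset I^2$. Extend $\Phi$ by the Frobenius of $\W$, so that $\Phi(u)\equiv u^p\bmod p$. For a unit $u$ of either ring, define
\[\LL(u)=\frac1p\log\frac{u^p}{\Phi(u)}.\]
This homomorphism is the integral logarithm of Coleman \cite{Col79} and of Oliver and Taylor \cite[Chapter 6]{Oliver}. The next lemma adapts their standard arguments.

\begin{lemma}\label{Llog}\
\begin{enumerate}
\item In $\bar\Lambda$ and in $\bar\Lambda_n$, the map $\LL$ sends $1+I$ onto $I$, and sends $1+I^2$ bijectively onto $I^2$.
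\item Suppose $h\in R[1/p][[y_0,y_1]]$ has no constant term, its linear coefficients are in $R$, and $(1-\Phi/p)h\in\Lambda$. Then $\exp(h)\in\Lambda$.
\item Let $e\ge\max(k,1)$. Suppose $u\in\Lambda_n^\times$ satisfies $u_0\in1+2pR$, $u/u_0\in1+I^2$ and $\LL(u)\in p^e\Lambda_n$. Then $u\equiv1\bmod p^{e-k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\phi$ act as $\Phi$ on $R\otimes\W$ and fix $y_0$ and $y_1$. On $1+I\subset\bar\Lambda$ we have $\LL=(1-\Phi/p)\log$, with the formal logarithm. Hence
\[\LL(1+v)\equiv(1-p^{s-1}\phi)v\bmod I^{s+1}\qquad\text{for }v\in I^s,\ s\ge1,\]
and this congruence descends to $\bar\Lambda_n$. On $I^s/I^{s+1}$, the operator $1-p^{s-1}\phi$ is bijective if $s\ge2$. It is surjective if $s=1$, because $x-x^p$ is surjective on $R\otimes\Fpbar$. Both rings are $I$-adically complete, so (1) follows.

(2) Let $h_1$ be the linear part of $h$, and let $h'=h-\log(1+h_1)$. Then $(1-\Phi/p)h'$ lies in $I^2$, so it equals $\LL(u)$ for some $u\in1+I^2$. The operator $1-\Phi/p$ is injective on series of order at least $2$. So $h'=\log u$ and $\exp(h)=(1+h_1)u$. Its coefficients lie in $R[1/p]\cap(R\otimes\W)=R$.

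(3) On $R[1/p]$ we have
\begin{equation}\label{Einverse}
(1-\Phi/p)^{-1}=-\sum_{j\ge1}p^j\Phi^{-j}.
\end{equation}
So $\log u_0\in p^{e+1}R$, and hence $u_0\equiv1\bmod p^{e+1}$. Next, $\LL(u/u_0)\in p^eI$. By (1), it equals $\LL(v^{p^e})$ for some $v\in1+I$. Since $v^{p^e}\in1+I^2$, part (1) gives $u/u_0=v^{p^e}$. Finally $v^{p^k}\equiv1\bmod p$ in $\bar\Lambda_n$, so $v^{p^e}\equiv1\bmod p^{e-k+1}$.
\end{proof}

\subsection{$\LL(B_\sigma)$ from $\Psi_\sigma$}\label{Slog}

For $N=dp^e$ with $e\ge1$, put
\[\gamma_N(\e)=\sum_{0<a<N,\ p\nmid a}\frac{c_{N,a}}{a}(\e^a-1).\]
By \eqref{Edist}, there is a unique $\gamma\in\Z_p[\delta][[z-1]]$ such that, for all $e\geq1$,
\begin{equation}\label{Egamma}
\gamma\equiv\gamma_N\bmod\langle p^e,\e^N-1\rangle.
\end{equation}
When $p=2$, also put $w=1+2\Phi^{-1}\big((\partial\Psi)_0\big)\in R$.

\begin{proposition}\label{Plog}
For every $\sigma\in G_\Q$, we have $\LL(B)=\partial\gamma$. If $p=2$, then also $B_0\equiv J_\sigma w\bmod4$.
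\end{proposition}

\begin{proof}
By \eqref{EPsi} and \eqref{Egamma}, $D\gamma=(1-\Phi)\Psi+\kappa(p)$. So Proposition \ref{Pand}(2) gives
\[D_i\LL(B)=(1-\Phi)(D_iB/B)=D_i\partial\gamma .\]
Thus $\LL(B)-\partial\gamma$ lies in $R$, and it remains to compare constant terms.

This element of $R$ vanishes at $\delta_1=1$, because $B(\e,1)=1$. Evaluate it at $(\delta,\eta)$ with $\eta^p=1$. Since $(\Phi B)(\delta,\eta)=B(\delta^p,1)=1$, we get
\[\log B(\delta,\eta)=\gamma(\delta)+\gamma(\eta)-\gamma(\delta\eta).\]
Modulo $\e^{pd}-1$, the element $\gamma$ is a combination of the $\e^a-1$ with $p\nmid a$. So the last two terms cancel when we sum over $\eta$, and $\log Q=p\gamma(\delta)$.

By \eqref{EGamma}, $P(\xi)=\Gamma(\xi)^p/\Gamma(\xi^p)$. Therefore
\begin{equation}\label{Econst}
\frac{B_0^p}{\Phi(B_0)}=\frac{P(\delta_0)P(\delta_1)}{P(\delta_0\delta_1)}=\frac{Q(\delta_0)Q(\delta_1)}{Q(\delta_0\delta_1)}.
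\end{equation}
The second equality follows from Proposition \ref{Pmult}, because the outer terms lie in $1+pR$. Taking logarithms gives $\LL(B_0)=(\partial\gamma)_0$.

Let $p=2$. Expanding in $y_1=-2$ gives $Q=B(\delta,-1)\equiv1+2\Psi(\delta)\bmod4$, by Proposition \ref{Pand}(2). Also $J_\sigma^2=\Phi(J_\sigma)$ and $(B_0/J_\sigma)^2\equiv1\bmod4$. So \eqref{Econst} gives $\Phi(B_0/J_\sigma)\equiv1+2(\partial\Psi)_0\bmod4$.
\end{proof}

\subsection{$B_\sigma$ from $\LL(B_\sigma)$}

Let $g$ be as in \eqref{Eg} and put $h=\partial g$. By \eqref{Elambda} and \eqref{Einverse}, its constant term is $h_0=(1-\Phi/p)^{-1}(\partial\gamma_N)_0\in pR$. We set $\exp(h)=\exp(h_0)\exp(h-h_0)$, where the second factor is a formal power series.

For odd $p$, the first factor converges. For $p=2$, Proposition \ref{Plog} and \eqref{Egamma} show that $h_0\equiv\log(B_0/J_\sigma)\equiv\log w\bmod4$. In this case we define
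\begin{equation}\label{Ebranch}
\exp(h_0):=w\exp(h_0-\log w).
\end{equation}

\begin{theorem}\label{Tformula}
Let $n=dp^k$, $m\ge1$, and $N=dp^e$ with $e\ge\max(1,m+k-1)$. For every $\sigma\in G_\Q$, the series $\exp(\partial g)$ lies in $\Lambda$, and
\[B_\sigma=J_\sigma\exp(\partial g)\quad\text{in }\Lambda_n/p^m.\]
This element depends only on $J_\sigma$ and on the residues $c_{N,a}\bmod p^e$ for $0<a<N$.
\end{theorem}

\begin{proof}
Both sums in \eqref{Elambda} telescope under $1-\Phi/p$, giving
\[(1-\Phi/p)\lambda(\e^a)=\e^a-1-a\delta^a\log z.\]
The first sum in \eqref{Eg} is $\Psi(\delta)\log z$. By \eqref{EPsi},
\[(1-\Phi/p)g=\gamma_N+\Big((1-\Phi)\Psi(\delta)-\sum_{p\nmid a}c_{N,a}\delta^a\Big)\log z=\gamma_N-\kappa(p)\log z.\]
Since $\partial\log z=0$, we obtain $(1-\Phi/p)h=\partial\gamma_N$. The series $\lambda$ has no linear term, so the linear part of $h$ is $\sum_i(\Psi(\delta_i)-\Psi(\delta_0\delta_1))y_i$. By Lemma \ref{Llog}(2), $\exp(h)\in\Lambda^\times$. Moreover $\LL(\exp h)=\partial\gamma_N$.

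Put $u=B_\sigma/(J_\sigma\exp h)$. Then $u_0\in1+2pR$; for $p=2$ this uses Proposition \ref{Plog} and \eqref{Ebranch}. By Proposition \ref{Pand}(2), $u$ has no linear term. By Proposition \ref{Plog}, $\LL(u)=\partial(\gamma-\gamma_N)$, whose image in $\Lambda_n$ is divisible by $p^e$. Lemma \ref{Llog}(3) now gives $u=1$ in $\Lambda_n/p^m$.

If $\sigma$ and $\sigma'$ have the same tame factor and the same residues, then $B_\sigma/B_{\sigma'}$ satisfies the hypotheses of Lemma \ref{Llog}(3), by the same two propositions. This proves the last claim.
\end{proof}

For prime power degree the formula becomes a finite product. Define
\[E(\e_0,\e_1)=\exp\sum_{j\ge0}\frac{(\e_0^{p^j}-1)(\e_1^{p^j}-1)}{p^j},\qquad\e_i=1+y_i.\]
This variant of the Artin--Hasse series lies in $\Z_p[[y_0,y_1]]$, by Lemma \ref{Llog}(2).

\begin{corollary}\label{Cprime}
Let $p$ be any prime and let $\sigma\in G_\Q$.
\begin{enumerate}
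\item For $k,m\ge1$ and $N=p^{m+k-1}$, the action on $H_1(U_{p^k},Y_{p^k};\Z/p^m)$ is given by
\[B_\sigma=\prod_{0<a<N,\ p\nmid a}E(\e_0^a,\e_1^a)^{-c_{N,a}/a}.\]
\item The action on $H_1(U_p,Y_p;\Z/p)$ is given by
\[B_\sigma=E_0\Big(-\sum_{a=1}^{p-1}\frac{c_{p,a}}{a}(\e_0^a-1)(\e_1^a-1)\Big).\]
\end{enumerate}
\end{corollary}

\begin{proof}
When $d=1$, we have $J_\sigma=1$ and $\partial\lambda=-\log E$. This gives (1).

For (2), work modulo $\langle y_0^p,y_1^p\rangle$. There $\e_i^{p^j}-1$ is divisible by $p^jy_i$. So $\log E$ is an integral multiple of $y_0y_1$, congruent to $y_0y_1$ modulo $p$. Since $(y_0y_1)^p=0$, it follows that $E=E_0(y_0y_1)$ in $\Lambda_p/p$, and that $E_0$ is a homomorphism on the ideal $\langle y_0y_1\rangle$. Now apply (1).
\end{proof}

\begin{example}
Let $p=3$, $c_{3,1}\equiv0$ and $c_{3,2}\equiv1$. Then
\[B_\sigma=E_0\big((\e_0^2-1)(\e_1^2-1)\big)=1+y_0y_1+2y_0y_1(y_0+y_1),\]
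which agrees with the value of $B_{\tau_0}$ in \cite{DPSW18}.

For the generator $\tau_i$ of \cite{DPSW18}, with $1\le i\le(p-1)/2$, the only nonzero coordinates are $c_{p,i}\equiv c_{p,p-i}\equiv1$. The argument of $E_0$ is then $-i^{-1}(\e_0^i-1)(\e_1^i-1)(1-(\e_0\e_1)^{-i})$. So $B_{\tau_i}-1$ is a unit times $y_0y_1(\e_0\e_1-1)$. In particular its kernel is independent of $i$, as asked in \cite[Section 5.1]{DPSW18}.
\end{example}

\section{The field cut out by the action}\label{Sfield}

Let $n\ge3$. The field $L_n$ is generated over $K$ by the $n$th roots of the numbers $1-\zeta_n^a$ for $0<a<n$. It contains $\zeta_{n^2}$, since $(1-\xi)/(1-\xi^{-1})=-\xi$ and $\zeta_n=(-\zeta_n^2)/(-\zeta_n)$. It also contains $r^{1/n}$ for every $r\mid n$.

For $p^k\,\|\,n$, $0\le j<k$ and $p\nmid i$, define
\begin{equation}\label{Eunits}
u_{p,j,i}=\prod_{\substack{0<a<np^j\\ a\equiv i\bmod n/p^j}}\big(1-\zeta_{np^j}^{-a}\big)^{a^*},
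\end{equation}
where $a^*$ is an integer with $aa^*\equiv1\bmod p^{k+j}$. These are elements of $L_n$, of the kind introduced by Soul\'e \cite{Soule}.

\begin{theorem}\label{Tfield}
The field $F_n$ is generated over $L_n$ by the fields $T_{p,n/p^k}$ and the roots $u_{p,j,i}^{1/p^{k+j}}$, where $p^k\,\|\,n$, $1\le j<k$ and $p\nmid i$.
\end{theorem}

\begin{proof}
An element $\sigma$ fixes $F_n$ if and only if it fixes $K$ and $B_\sigma=1$ in $\Lambda_n/p^k$ for each $p^k\,\|\,n$. The derivations $D_i$ descend to $\Lambda_n/p^k$, so Proposition \ref{Pand}(2) shows that $L_n\subset F_n$. Clearly $T_{p,d}\subset F_n$ for $d=n/p^k$.

Fix $p$, and suppose that $\sigma$ fixes $L_n$ and $T_{p,d}$. Then $J_\sigma=1$ and $\Psi\equiv0$ modulo $\langle p^k,\e^n-1\rangle$. We must show that $B=1$ in $\Lambda_n/p^k$ if and only if $\sigma$ fixes the listed roots.

If $k=1$, then $\Lambda_n/p=(R/p)[y_0,y_1]/\langle y_0^p,y_1^p\rangle$. An element of this ring killed by $D_0$ and $D_1$ is constant. So $B=J_\sigma=1$ in it, as required.

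Let $k\ge2$. Then $\log$ is a bijection from $1+p^k\Lambda_n$ to $p^k\Lambda_n$. For $0\le r\le k$, let $\gamma^{(r)}$ be the image of $\gamma$ in $\Z_p[\e]/\langle\e^{dp^r}-1\rangle$. On a finite group ring, the eigenvalues of $\Phi$ are zero or roots of unity. So after inverting $p$ there is a unique $f^{(r)}$ with $(1-\Phi/p)f^{(r)}=\gamma^{(r)}$. Write $f^{(k)}=\sum_{0<i<n}f_i(\e^i-1)$. Then $\partial f^{(k)}=-\sum f_i(\e_0^i-1)(\e_1^i-1)$ is divisible by $p^k$ if and only if $f^{(k)}$ is.

We claim that $B\equiv1\bmod p^k$ if and only if $p^k\mid f^{(k)}$. If $B\equiv1\bmod p^k$, then $\log B=\partial f^{(k)}$ by Proposition \ref{Plog}, so $p^k\mid f^{(k)}$. Conversely, suppose $p^k\mid f^{(k)}$ and put $u=B\exp(-\partial f^{(k)})$. Proposition \ref{Plog} gives $\LL(u)=0$ and $u_0\in1+2pR$. Proposition \ref{Pand}(2) and the inclusion $p^kI\subset I^2$ give $u/u_0\in1+I^2$. By Lemma \ref{Llog}(3), $u=1$. This proves the claim.

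For $r\ge1$, we have
\[f^{(r)}(\e)=\gamma^{(r)}(\e)+p^{-1}f^{(r-1)}(\e^p).\]
The first term involves only the $\e^i-1$ with $p\nmid i$, and the second only those with $p\mid i$. By induction, $p^k\mid f^{(k)}$ if and only if $p^{2k}\mid f^{(0)}$ and
\begin{equation}\label{Econd}
p^{k+j}\mid\gamma^{(k-j)}\qquad\text{for }0\le j<k.
\end{equation}
The case $j=k-1$ of \eqref{Econd} implies $p^{2k-1}\mid\gamma^{(0)}$, and hence $p^{2k}\mid f^{(0)}$ by \eqref{Einverse}. So \eqref{Econd} is the only condition.

Finally, apply \eqref{Egamma} with $N=np^j$. Since $\sigma$ fixes $\zeta_N$, it multiplies $u_{p,j,i}^{1/p^{k+j}}$ by $\zeta_{p^{k+j}}^b$, where $b$ is the coefficient of $\e^i$ in $\gamma^{(k-j)}$. For $j=0$ these roots already lie in $L_n$.
\end{proof}

\begin{example}
For $n=4$, the number $u_{2,1,1}$ equals $\zeta_4^{-1}$ times an eighth power in $\Q(\zeta_8)$. Thus $F_4=L_4(\zeta_{32})$.
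\end{example}

\section{The tame factor and cyclotomic radicals}\label{Sradical}

The field $\Omega$ contains $\Qab$ and all roots of rational numbers. Call the pair $(p,d)$ \emph{radical} if $T_{p,d}\subset\Omega$. This property passes from $d$ to its divisors. By Theorem \ref{Tfield}, $F_n\subset\Omega$ if and only if $(p,n/p^k)$ is radical for every $p^k\,\|\,n$.

Let $v$ be the chosen place of $\bar\Q$ above $p$. We use it to identify $\Fpbar^\times$ with the roots of unity of order prime to $p$.

\subsection{An obstruction from inertia}

The number $1-\xi$ has the same valuation at all places above $p$, while a Jacobi sum does not. We turn this into a numerical condition.

Let $f$ be the order of $p$ modulo $d$, and let $q=p^f$. Fix $a,b$ and $\Theta$ as in \eqref{ETheta}, and define
\[\nu(t)=(p-1)\sum_{i\ge1}\frac{\Theta(p^it)}{p^i}=\frac{p-1}{q-1}\sum_{i=1}^fp^{f-i}\Theta(p^it)\in[0,1].\]
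For $t$ prime to $q-1$, extend $\sigma_t$ from $\Q(\zeta_{q-1})$ to $\bar\Q$, and let $v_t=\sigma_tv$. Choose $\tau_t$ in the inertia group of $v_t$ with $\tau_t(p^{1/M})=\zeta_M^{p-1}p^{1/M}$ for all $M$ prime to $p$. Its tame image is a $(p-1)$st power, so it fixes $\mu_p$. After adjusting it by wild inertia, we may assume that it fixes $\mu_{p^\infty}$, and hence $\Qab$.

\begin{lemma}\label{Linertia}
We have $\rho_{a,b}(\tau_t)^t=e^{2\pi i\nu(t)}$.
\end{lemma}

\begin{proof}
Put $\xi=\zeta_{q-1}^{p-1}$. By local class field theory, $\tau_t$ corresponds to a unit congruent to $\xi^{-1}$ in the completion of $\Q(\zeta_d)$ at $v_t$. Choose $\alpha\in\Z[\zeta_d]$ which is congruent to $\xi$ at $v_t$, to $1$ at the other primes above $p$, and to $1$ modulo $d^2$. The conductor of $\rho_{a,b}$ divides $pd^2$. So, by global reciprocity, $\rho_{a,b}(\tau_t)$ is the reduction of \eqref{Eweil} at $v$.

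At $v$, the number $\sigma_s^{-1}(\alpha)$ is congruent to $\xi^{1/(p^it)}$ if $s\equiv p^it\bmod d$ for some $i$, and to $1$ otherwise. Thus $\rho_{a,b}(\tau_t)^t$ is $\xi$ raised to the power $\sum_{i=1}^fp^{f-i}\Theta(p^it)$.
\end{proof}

\begin{proposition}\label{Pobstruct}
Suppose $(p,d)$ is radical, and let $h$ be the order of $\nu(1)$ in $\Q/\Z$. Then $p\nmid h$ and $h\mid\lcm(2,d)$. If $h=1$, then $\Theta(pt)=\Theta(t)$ for all $t$. If $h>1$, then $\nu(t)=\{t\nu(1)\}$ for all $t$ prime to $q-1$.
\end{proposition}

\begin{proof}
Consider the prime-to-$p$ part of $c_{\tau_t}(\xi)\in\hat\Z$. It is $0$ when the order of $\xi$ is not a power of $p$, since then $1-\xi$ is a unit above $p$. It is $p^{1-j}$ when $\xi$ has order $p^j$, since then $(1-\xi)^{(p-1)p^{j-1}}/p$ is a unit. In both cases it is independent of $t$. So $\tau_t\tau_1^{-1}$ maps into the pro-$p$ part of the abelian group $\Gal(\Omega/\Qab)$.

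It follows that $\rho_{a,b}(\tau_t)=\rho_{a,b}(\tau_1)$. By Lemma \ref{Linertia}, $\nu(t)\equiv t\nu(1)\bmod\Z$. This gives the last two claims, since $\nu(t)$ is an integer only if $\Theta(p^it)$ is independent of $i$. Clearly $h\mid q-1$. Finally, $\nu(t)$ depends only on $t\bmod d$, so $t\equiv1\bmod d$ implies $t\equiv1\bmod h$. Thus $\zeta_h\in\Q(\zeta_d)$.
\end{proof}

\begin{lemma}\label{Lodd}
The following pairs are not radical:
\begin{enumerate}
\item $(p,r)$, where $p<r$ are odd primes and $(p,r)\ne(3,5)$;
\item $(3,16)$, $(3,20)$, $(3,25)$, $(5,8)$, $(5,9)$ and $(7,4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $p$ is odd, $(p,d)$ is radical, and $h>1$. The number $\nu(t)$ lies in $[0,1/p]$ if $\Theta(pt)=0$, and in $[1-1/p,1]$ if $\Theta(pt)=1$. By Proposition \ref{Pobstruct}, it takes every value $j/h\in(0,1)$ with $j$ prime to $h$. The largest such value not exceeding $1/2$ is
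\[\tfrac12\ \ (h=2),\qquad\tfrac12-\tfrac1{2h}\ \ (h\text{ odd}),\qquad\tfrac12-\tfrac1h\ \ (4\mid h),\qquad\tfrac12-\tfrac2h\ \ (\text{otherwise}).\]
This must be at most $1/p$. Since $p\nmid h$, the pair $(p,h)$ is $(3,4)$, $(3,10)$ or $(5,6)$. Also $\nu(t)$ determines $\Theta(pt)$. So, for a radical pair with $p$ odd, every $\Theta$ satisfies one of the following:
\begin{itemize}
\item[(A)] $\Theta(pt)=\Theta(t)$ for all $t$;
\item[(B)] $\Theta$ factors through $(\Z/d')^\times$ for a divisor $d'$ of $d$ such that $(p,d')$ is $(3,4)$, $(3,5)$ or $(5,3)$.
\end{itemize}

For $a=b=1$ and $0<t<d$, we have $\Theta(t)=0$ if and only if $t<d/2$. In case (1), let $t$ be least with $pt>r/2$. Then $t<r/2$ and $pt<r$, so (A) fails. No $d'$ is available for (B).

In case (2), the table lists arguments at which $\Theta$ takes different values.
\[\begin{array}{c|c|c|c}
(p,d)&(a,b)&\text{against (A)}&\text{against (B)}\\ \hline
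(3,16)&(1,1)&3,\,9&1,\,9\\
(3,20)&(1,4)&3,\,9&1,\,9\ \text{ and }\ 3,\,13\\
(3,25)&(1,1)&6,\,18&1,\,16\\
(5,8)&(1,1)&1,\,5&\text{no }d'\\
(5,9)&(1,1)&1,\,5&1,\,7\\
(7,4)&(1,1)&1,\,7&\text{no }d'
\end{array}\]
So both (A) and (B) fail in each row.
\end{proof}

\begin{lemma}\label{Leven}
The pair $(2,d)$ is not radical if $d\ge11$ is prime or if $d\in\{25,27,49\}$.
\end{lemma}

\begin{proof}
Each of the intervals $(d/6,d/4)$ and $(d/4,d/3)$ contains an integer prime to $d$. For primes $d\ge13$, this holds because their length exceeds $1$. For $d=11,25,27,49$, take the pairs $(2,3)$, $(6,7)$, $(5,7)$, $(9,13)$.

Let $(a,b)=(1,2)$. Then $\Theta(t)=1$ if and only if $\{t/d\}\in(1/3,1/2)\cup(2/3,1)$. In particular, $\Theta(2^i)=0$ when $2^i<d/3$, and so $\nu(1)<6/d$. Suppose $(2,d)$ is radical. By Proposition \ref{Pobstruct}, $\nu(1)=c/d$ for an integer $0\le c\le5$.

If $c=0$, then $\Theta(2t)=\Theta(t)$ for all $t$. This fails for $t\in(d/6,d/4)$. So $c>0$ and $\nu(t)=\{ct/d\}$. The identity $\Theta(2t)=2\nu(t)-\nu(2t)$ shows that $\Theta(t)$ has the parity of $d\{ct/d\}$. Taking $t=1$ gives $c\in\{2,4\}$. But $c=2$ fails at $t=(d-1)/2$, and $c=4$ fails at $t\in(d/4,d/3)$.
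\end{proof}

\subsection{The remaining pairs}

Let $S_{p,d}\subset\Omega$ be the field generated by $\zeta_{2pd}$ and the $d$th roots of the primes dividing $pd$.

\begin{lemma}\label{Lsmall}
Suppose $\sigma$ fixes $S_{p,d}$.
\begin{enumerate}
\item If $d=2$, or if $p=2$ and $d\in\{3,5,7,9,15\}$, then $\sigma$ fixes $T_{p,d}$.
\item If $(p,d)$ is $(3,8)$, $(3,10)$ or $(5,6)$, and $\sigma$ fixes $T_{p,d/2}$, then $\sigma$ fixes $T_{p,d}$.
\item If $(p,d)$ is $(3,4)$, $(5,4)$, $(3,5)$ or $(5,3)$, then $\rho_{1,1}(\sigma)=\pm1$. If the sign is $+$, then $\sigma$ fixes $T_{p,d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Chebotarev density theorem, we may take $\sigma$ to be a Frobenius element as in Section \ref{Sfrob}. For $a\in\Z/d$, let $x_a\in\Fpbar^\times$ be the reduction of $G(\zeta_d^{-a})$. Then $\rho_{a,b}(\sigma)=x_ax_b/x_{a+b}$. So $\sigma$ fixes $T_{p,d}$ if and only if $a\mapsto x_a$ is a homomorphism. Since $\sigma$ fixes $S_{p,d}$, the relations \eqref{Egauss} become
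\[x_0=1,\qquad x_{-a}=x_a^{-1},\qquad x_{pa}=x_a^p,\qquad\prod_{rb=0}x_{a+b}=x_{ra}\prod_{rb=0}x_b\quad(r\mid d).\]
Put $x=x_1$.

(1) For $d=2$ we have $x^2=1$, as required. Let $p=2$. Each listed $d$ has the form $2^i\pm1$, so $x^d=1$. Every unit $a$ modulo $d$ has the form $\pm2^i$, so $x_a=x^a$ for units. For $d=9$, we have $x_3=x_1x_4x_7=x^3$. For $d=15$, we have
\[x_3=x_1x_6x_{11}=x^{12}x_3^2,\qquad x_5=x_1x_4x_7x_{10}x_{13}=x^{25}x_5^2.\]
So $x_3=x^3$ and $x_5=x^5$. The other values follow by doubling.

(2) By hypothesis, $a\mapsto x_a$ is a homomorphism on even residues. If $d'=d/2$ is odd, then $x_{d'}^2=1$. For even $a$, the relation $x_ax_{a+d'}=x_{2a}x_{d'}$ gives $x_{a+d'}=x_ax_{d'}$, as required. For $(3,8)$, we have $x^8=1$ and $x_a=x^a$ for odd $a$. The relation $x_1x_5=x_2x_4=x_2^{-1}$ gives $x_2=x^2$.

(3) For $d=4$, we have $x^4=x_2^2=1$ and $\rho_{1,1}(\sigma)=x^2/x_2$. For $(3,5)$, we have $x^{10}=1$, $x_2=x^{-3}$ and $\rho_{1,1}(\sigma)=x^5$. For $(5,3)$, we have $x^6=1$ and $\rho_{1,1}(\sigma)=x^3$. Both claims follow in each case.
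\end{proof}

To control the sign in (3), we use the main theorem of \cite{And02}. It implies that every quadratic extension of $\Qab$ which is Galois over $\Q$ lies in the field generated over $\Qab$ by fourth roots of primes and square roots of numbers $2\sin\pi a$ with $a\in\Q$. In particular, a quadratic character of $G_{\Qab}$ which is invariant under conjugation by $G_\Q$ is trivial on $G_\Omega$.

\begin{proposition}\label{Psmall}
All the pairs in Lemma \ref{Lsmall} are radical.
\end{proposition}

\begin{proof}
It suffices to show that $\rho=\rho_{1,1}$ is trivial on $G_\Omega$ for the four pairs in (3). Since $B_\sigma$ has coefficients in $\Z_p$, we have $\rho_{pt,pt}=\rho_{t,t}^p$. By \eqref{Egauss}, $\rho_{-1,-1}=\rho^{-1}$ on $G_{\Q(\zeta_{2pd})}$. So on this group
\begin{equation}\label{Eorder}
\rho^4=1\ \text{ if }d=4,\qquad\rho^{2d}=1\ \text{ if }d\text{ is odd}.
\end{equation}
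Now restrict to $\sigma\in G_{\Qab}$. For $\tau\in G_\Q$ we have $B_{\tau\sigma\tau^{-1}}=\tau(B_\sigma)$. So conjugation by $\tau$ carries $\rho$ to $\rho_{t,t}$, where $t=\chi(\tau)$.

If $d$ is odd, then $p$ generates $(\Z/d)^\times$, so $\rho_{t,t}$ is an odd power of $\rho$. Thus $\rho^d$ is quadratic and invariant, and so it is trivial on $G_\Omega$. So is $\rho^2$, by Lemma \ref{Lsmall}(3), and hence so is $\rho$.

If $d=4$, then $\rho_{t,t}=\rho^t$. By Lemma \ref{Lsmall}(3) and Kummer theory, $\rho^2(\sigma)=\sigma(r^{1/4})/r^{1/4}$ for some positive integer $r$. Put $\psi(\sigma)=\sigma(r^{1/8})/r^{1/8}$. Conjugation by $\tau$ carries $\psi$ to $\psi^t$. So $\rho/\psi$ is quadratic and invariant. Both $\rho/\psi$ and $\psi$ are therefore trivial on $G_\Omega$.
\end{proof}

\subsection{The two classifications}

\begin{theorem}\label{Tradical}
For $n\ge3$, we have $F_n\subset\Omega$ if and only if $n$ is a prime power or divides $14$, $20$, $30$ or $72$.
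\end{theorem}

\begin{proof}
For a prime power, $T_{p,1}=\Q$. For the other listed degrees, the pairs to be checked are
\[(2,7),\ (7,2);\qquad(2,5),\ (5,4);\qquad(2,15),\ (3,10),\ (5,6);\qquad(2,9),\ (3,8).\]
These are radical by Proposition \ref{Psmall}.

Conversely, suppose that $F_n\subset\Omega$ and that $n$ is not a prime power. If $n$ has more than one odd prime factor, then by Lemma \ref{Lodd}(1) its odd prime factors are $3$ and $5$. The pairs $(3,25)$, $(5,9)$ and $(3,20)$ then force $n\mid30$. Otherwise $n=2^k r^j$ with $r$ an odd prime and $j,k\ge1$. By Lemma \ref{Leven}, $r^j\in\{3,9,5,7\}$. The pairs $(3,16)$, $(5,8)$ and $(7,4)$ force $n$ to divide $72$, $20$ or $14$.
\end{proof}

\begin{theorem}\label{Tequal}
For $n\ge3$, we have $F_n=L_n$ if and only if $n$ is prime or $n\in\{6,10,14,30\}$.
\end{theorem}

\begin{proof}
Suppose $F_n=L_n$. Then $\Gal(F_n/K)$ is killed by $n$. We first show that $n$ is squarefree.

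Suppose $p^k\,\|\,n$ with $k\ge2$. Let $\sum_{a=1}^{p-1}b_a(\e^a-1)$ be the image of $\gamma$ modulo $\e^p-1$. By Proposition \ref{Plog}, $-b_a$ is the coefficient of $(\e_0\e_1)^a$ in $\LL(B_\sigma)\in\Lambda_p$. So $b_a:G_K\to\Z_p$ is a homomorphism. By \eqref{Econd}, it is divisible by $p^{2k-1}$ on $G_{F_n}$.

If $p$ is odd, then $\sum ab_a\equiv\kappa(p)\bmod p$, by \eqref{Edist} and \eqref{Egamma}. Since $p^{1/p}\notin\Qab$, the map $\sum ab_a$ is onto $\Z_p$. So $\Gal(F_n/K)$ has a cyclic quotient of order $p^{2k-1}$, which does not divide $n$.

If $p=2$, then $B(-1,-1)=\pm\chi$ by Proposition \ref{Pand}(3). Evaluating Proposition \ref{Plog} at $(-1,-1)$ gives $\log\chi=-4b_1$. Hence $F_n$ contains $\zeta_{2^{2k+1}}$, which generates a cyclic extension of $K$ of degree $2^{k+1}$. This is again a contradiction.

So $n$ is squarefree. By Theorem \ref{Tradical}, it is prime or one of $6,10,14,15,30$. For $(p,d)=(5,3)$ and $a=b=1$, we have $\nu(1)=5/6$. By Lemma \ref{Linertia}, $\rho_{1,1}(\tau_1)$ has order $6$. Since $\tau_1$ fixes $K$ and $[L_{15}:K]$ is odd, this excludes $n=15$.

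Conversely, for squarefree $n$, Theorem \ref{Tfield} reduces us to showing that $T_{p,n/p}\subset L_n$ for all $p\mid n$. This is clear for prime $n$. For even $n$, the field $L_n$ contains each $S_{p,n/p}$. So Lemma \ref{Lsmall}(1) settles $n=6,10,14$, as well as the prime $2$ for $n=30$.

By Lemma \ref{Lsmall}(2) and (3), it remains to show that $\rho_{1,1}$ is trivial on $G_{L_{30}}$ for the pairs $(3,5)$ and $(5,3)$. Here $K=\Q(\zeta_{15})$. On $G_K$, the character $\rho_{1,1}$ is unramified outside $15$, and by \eqref{Eorder} its order divides $30$. The field $K$ has class number one \cite[Theorem 11.1]{Was}. So $\rho_{1,1}$ is the Kummer character of a $30$th root of a unit of $\Z[\zeta_{15},1/15]$.

The primes of $K$ above $3$ and $5$ are generated by $1-\zeta_3$ and $1-\zeta_5$. When the conductor of a cyclotomic field has two prime factors, the index of the circular units is the class number of the real subfield \cite{Sinnott}; here this is $1$. So $\Z[\zeta_{15},1/15]^\times$ is generated by roots of unity and the numbers $1-\zeta_{15}^a$. Their $30$th roots lie in $L_{30}$.
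\end{proof}

\end{document}
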